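# A multiscale Frobenius theorem for continuous bundles and the sharp Osgood threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luzzatto, Türeli and War proved that a continuous tangent subbundle is uniquely integrable if it has approximations whose errors are exponentially small relative to their stretching rates. We replace this condition by the divergence of a series over scales. Their theorem is the case of a single term. We deduce the Frobenius theorem for involutive bundles with an Osgood modulus of continuity, extending Yao's log-Lipschitz theorem. Both results are sharp: for every non-Osgood modulus there is an involutive plane field with that modulus and no integral surface at all.

## 1. Known and new results

Integrability is a local question. Let $Q\subset\mathbb R^m_x\times\mathbb R^n_y$ be a product of closed balls, and let $E$ be the graph of a continuous map $a:Q\to\operatorname{Hom}(\mathbb R^m,\mathbb R^n)$. Integral manifolds of $E$ are locally graphs of $C^1$ solutions of
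$$Du=a(x,u).\tag{1}$$
Throughout, $\xi,\eta$ are unit vectors of $\mathbb R^m$, and $X^a_\xi=(\xi,a\xi)$. A *lift* is a solution of $y'=a(x_0+t\xi,y)\xi$. All conclusions concern the interior of $Q$.

The bundle $E$ is *integrable* if a solution of (1) passes through every point. It has *unique lifts* if each lift is determined by its initial point. This implies local uniqueness of integral manifolds. It *foliates* if it has unique lifts and every point lies in a topological chart $(x,z)\mapsto(x,u(x,z))$ in which each $u(\cdot,z)$ solves (1). In that case $E$ is uniquely integrable.

For $b\in C^1$, the bracket $[X^b_\xi,X^b_\eta]$ is the vertical vector
$$R^b(\xi,\eta)=\partial_\xi(b\eta)-\partial_\eta(b\xi)+\partial_y(b\eta)\,b\xi-\partial_y(b\xi)\,b\eta .\tag{2}$$
A *modulus* is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Osgood* if $\int_0^1ds/\omega(s)=\infty$.

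### Previous results

The Main Theorem of Luzzatto, Türeli and War [LTW], which builds on Hartman [H], concerns $C^1$ bundles $E^k\to E$. Each $E^k$ is locally the kernel of an $\mathbb R^n$-valued $C^1$ form $A_k$, and the local forms differ by isometries of $\mathbb R^n$. Let $A_k^{-1}$ be the inverse of $A_k$ on vertical vectors. Put $m_k=\sup|dA_k(A_k^{-1}w,v)|$, over unit $w\in\mathbb R^n$ and unit $v\in E^k$. (Their displayed definition prints $v\in E$; their proofs use $E^k$.) They prove that, for any $\epsilon>0$,
$$\|dA_k|_{E^k}\|\,\|A_k^{-1}\|\,e^{\epsilon m_k}\to0
\qquad\text{and}\qquad
\|A_k|_{E}\|\,\|A_k^{-1}\|\,e^{\epsilon m_k}\to0\tag{3}$$
imply, respectively, existence and uniqueness of integral manifolds. The two conditions may use different sequences.

Simić [S] and Rampazzo [R] proved the Frobenius theorem for Lipschitz bundles. The best result I know in terms of a modulus of continuity is due to Yao [Y1, Y2]. He defines involutivity in the sense of distributions for $C^\alpha$ bundles with $\alpha>1/2$, and proves that involutive bundles with modulus $Cs\log(1/s)$ foliate. His proof verifies an exponential condition of type (3). The general Osgood case is left as a problem in [Y1, §6.3].

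In a different direction, Bianchini and Talamini [BT] prove that the flows of bounded $W^{1,2}$ fields with bounded divergence and zero bracket commute almost everywhere. Our fields need have neither weak derivatives nor bounded divergence.

### The multiscale theorem

A *gauge* $(b,g,M)$ consists of a $C^1$ map $b:Q\to\operatorname{Hom}(\mathbb R^m,\mathbb R^n)$, a $C^1$ field $g$ of inner products on $\mathbb R^n$, and a number $M\ge1$ such that
$$\left|\tfrac12(X^b_\xi g)(w,w)+g(\partial_y(b\xi)w,w)\right|\le M|w|_g^2\quad\text{for all }\xi,w.\tag{4}$$
A *chain* is a finite or infinite sequence of gauges $(b_k,g_k,M_k)$. Write $|\cdot|_k$ for the norm of $g_k$. Taking suprema over $Q$ and all the vectors involved, put
$$\lambda_k=\sup\frac{|w|}{|w|_k},\qquad \delta_k=\sup|(a-b_k)\xi|_k,\qquad \kappa_k=\sup|R^{b_k}(\xi,\eta)|_k,$$
$$\rho_k=\sup\frac{|w|_k}{|w|_{k+1}},\qquad \Delta_k=\sup|(b_{k+1}-b_k)\xi|_k .$$
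For the last gauge of a finite chain set $\rho_k=\Delta_k=0$. The *mesh* of a chain is $\sup_k(\lambda_k+\|b_k-a\|_\infty)$. Finally, let
$$p_k=\rho_k+\Delta_k+\frac{\kappa_k}{M_k},\qquad q_k=\rho_k+\frac{2\delta_k}{M_k}.$$

**Theorem A.** Let $T>0$.

(a) Suppose there are finite chains of arbitrarily small mesh with all $p_k\le1$ and $\sum_kM_k^{-1}\log(1/p_k)\ge T$. Then $E$ is integrable.

(b) If the same holds with $q_k$ in place of $p_k$, then $E$ has unique lifts.

(c) If both hypotheses hold, possibly with different chains, then $E$ foliates.

The Main Theorem of [LTW] is the case of chains with **one** gauge, as shown in §2. In Theorem A the individual terms of the sums may tend to zero.

Call an infinite chain *standard* if $\rho_k\le\frac14$, $\delta_k\le\frac1{10}$ and $\kappa_k\le\frac1{10}M_k$ for all $k$.

**Corollary 1.** If $E$ has a standard chain with $\sum_k1/M_k=\infty$, then $E$ foliates.

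### The sharp Frobenius theorem

Let $a$ be continuous on an open set, and suppose that
$$|a(x,y)-a(x,y')|\le C|y-y'|^\alpha\quad\text{for some }\alpha\in(\tfrac12,1).\tag{H}$$
Then (2) defines $R^a$ as a distribution (see §3). We call $E$ *involutive* if $R^a=0$. For $C^\alpha$ bundles this is Yao's notion. Consider also the condition
$$\big|\langle(a(x,y)-a(x,y'))\xi,\;y-y'\rangle\big|\le|y-y'|\,\omega(|y-y'|),\tag{O}$$
which holds in particular if $a$ has modulus $\omega$ in $y$.

**Theorem B.** Let $a$ be continuous and satisfy (H) and (O), with $\omega$ Osgood. The following are equivalent:

1. $E$ is involutive.
2. $E$ is integrable.
3. $E$ foliates.

Only continuity in $x$ is required. Theorem B covers, for example, the modulus $s\log(1/s)\log\log(1/s)$. Beyond the Osgood range, even existence fails.

**Theorem C.** (a) For every non-Osgood modulus $\omega$ there is an involutive plane field on $\mathbb R^3$, with modulus $\omega$ in all variables and of class $C^\alpha$ for all $\alpha<1$, that has no integral surface through any point.

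(b) For every nondecreasing sequence $M_k\ge1$ with $\sum1/M_k<\infty$, some plane field with no integral surface has a standard chain with these constants $M_k$.

Adding trivial variables gives examples for all $m\ge2$, $n\ge1$. Thus *involutivity forces the existence of integral manifolds for a given modulus exactly when that modulus is Osgood*.

The authors of [LTW] ask for an existence criterion that does not mention approximations, as a higher-dimensional Peano theorem. Theorem B gives one in the Osgood range. Theorem C shows that involutivity is not such a criterion for any other modulus.

### Dominated splittings

**Theorem D.** Let $f$ be a $C^2$ diffeomorphism of a compact manifold with a continuous invariant splitting $E\oplus F$. Put $G_k=\sup\|Df^k|_E\|$ and $\mu=\inf\{|Df\,v|:v\in F,\ |v|=1\}$. If $G_1<\mu$ and $\sum_k1/G_k=\infty$, then $E$ foliates.

Under the same domination hypothesis, [LTW, Theorem 5] requires $G_k=O(k)$. Theorem D allows, for example, $G_k=O(k\log k\log\log k)$.

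## 2. Proof of Theorem A

We use the classical construction of integral manifolds by radial integration. The new point is to change the approximation as the radius grows, from fine near the centre to coarse further out. Each change of gauge reduces the accumulated error, as measured in the new norm.

By (4) and Gronwall's inequality, if $w'=\partial_y(b\xi)w+e$ along an integral curve of $X^b_\xi$, then
$$|w(t)|_g\le e^{M(t-s)}\Big(|w(s)|_g+M^{-1}\sup_{[s,t]}|e|_g\Big),\qquad t\ge s.\tag{5}$$

**Proof of (a).** Take the base point to be $(0,y_0)$. Decrease $T$ so that
$$\{|x|\le T,\ |y-y_0|\le(\|a\|_\infty+1)T\}\subset\operatorname{int}Q.$$
Take a chain of $N$ gauges as in (a), with mesh $\sigma\le1$. By hypothesis we can choose
$$0=r_{N+1}\le r_N\le\dots\le r_1=T,\qquad p_k\,e^{M_k(r_k-r_{k+1})}\le1.\tag{6}$$
Let $y(t,\xi)$ be the continuous solution of
$$y(0,\xi)=y_0,\qquad \partial_ty=b_k(t\xi,y)\xi\quad\text{on }[r_{k+1},r_k].$$
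It stays in $\operatorname{int}Q$ and is $C^1$ in $(t,\xi)$ on each of these intervals. Define $u(t\xi)=y(t,\xi)$.

Fix $\eta\perp\xi$ and put $J(t)=\partial_s|_{s=0}\,y(t,\xi\cos s+\eta\sin s)$. Then $J$ is continuous, $J(0)=0$, and $J(t)=t\,Du(t\xi)\eta$ inside each interval. On $[r_{k+1},r_k]$ write $b=b_k$ and $w_k=J-t\,b\eta$, evaluating everything at $(t\xi,y(t,\xi))$. We have
$$J'=b\eta+t\,\partial_\eta(b\xi)+\partial_y(b\xi)J,\qquad
(t\,b\eta)'=b\eta+t\,\partial_\xi(b\eta)+t\,\partial_y(b\eta)\,b\xi .$$
Subtracting gives
$$w_k'=\partial_y(b\xi)w_k-t\,R^b(\xi,\eta).$$

We claim that $|w_k(t)|_k\le t$ on $[r_{k+1},r_k]$, and use downward induction on $k$. We have $w_N(0)=0$, and for $k<N$,
$$w_k(r_{k+1})=w_{k+1}(r_{k+1})+r_{k+1}(b_{k+1}-b_k)\eta .$$
In both cases $|w_k(r_{k+1})|_k\le r_{k+1}(\rho_k+\Delta_k)$. By (5) and (6),
$$|w_k(t)|_k\le t\,e^{M_k(t-r_{k+1})}\big(\rho_k+\Delta_k+\kappa_k/M_k\big)\le t.$$
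This proves the claim.

On the $k$-th open shell, therefore, $|(Du-b_k)\eta|\le\lambda_k$ for $\eta\perp\xi$, while $(Du-b_k)\xi=0$. Hence
$$|Du-a(x,u)|\le\sigma$$
off the origin and finitely many spheres. Since $u$ is continuous, it is $(\|a\|_\infty+1)$-Lipschitz.

Let $\sigma\to0$. By Arzelà–Ascoli a subsequence of these maps converges uniformly on $\{|x|\le T\}$. The limit takes the value $y_0$ at $0$ and solves (1) in distributions. The right side of (1) is continuous, so the limit is $C^1$. ∎

**Proof of (b).** Let $y_1,y_2$ be lifts of $x_0+t\xi$ with $y_1(0)=y_2(0)$. It suffices to show that they agree for small $t\ge0$. Decrease $T$ so that both are defined and lie in $\operatorname{int}Q$ on $[0,T]$. Take a chain of small mesh $\sigma$, and choose radii as in (6) with $q_k$ in place of $p_k$.

Let $d_k(t)$ be the $g_k$-length distance from $y_1(t)$ to $y_2(t)$ within the fibre of $Q$ over $x_0+t\xi$. It is continuous in $t$, and
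$$|y_1-y_2|\le\lambda_kd_k,\qquad d_k\le\rho_kd_{k+1}\quad(k<N).$$

Suppose $d_k(t)<2$. Connecting paths of $g_k$-length less than $2$ stay within Euclidean distance $2\sigma$ of $y_1(t)$, hence in a fixed compact subset of $\operatorname{int}Q$. By (5), the flow of $X^{b_k}_\xi$ for a short time $\tau$ multiplies their lengths by at most $e^{M_k\tau}$. The transported endpoints differ from $y_i(t+\tau)$ by $\tau(b_k-a)\xi+o(\tau)$. So the upper right derivative of $d_k$ satisfies
$$D^+d_k\le M_kd_k+2\delta_k\qquad\text{wherever }d_k<2.\tag{7}$$

Starting from $d_N(0)=0$, downward induction gives $d_k(t)\le q_ke^{M_k(t-r_{k+1})}\le1$ on $[r_{k+1},r_k]$. Thus $|y_1-y_2|\le\sigma$ on $[0,T]$. Let $\sigma\to0$. ∎

**Proof of (c).** For $z$ near $y_0$, the proof of (a) gives a solution $u(\cdot,z)$ through $(x_0,z)$ on a ball independent of $z$. By (b) it is unique, and distinct solutions have disjoint graphs. Uniqueness and Arzelà–Ascoli make $u$ continuous. By invariance of domain, $(x,z)\mapsto(x,u(x,z))$ is a chart. ∎

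**Proof of Corollary 1.** In a standard chain, $\lambda_{k+1}\le\lambda_k/4$ and $\|b_k-a\|_\infty\le\lambda_k\delta_k$. Also $\Delta_k\le\delta_k+\rho_k\delta_{k+1}\le\frac18$, so $p_k,q_k\le\frac12$. The subchain $K\le k\le N$ therefore has mesh at most $2\lambda_K$, and both of its sums are at least $(\log2)\sum_{k=K}^N1/M_k$. Take $K$ large and then $N$ large. ∎

### Recovering the theorem of [LTW]

Let $A$ be a $C^1$ form whose kernel is the graph of $b$, and set $|w|_g=|Aw|$ for vertical $w$. This norm is globally defined when the local forms differ by isometries. The formula $dA(X,Y)=X(AY)-Y(AX)-A[X,Y]$ gives
$$\begin{gathered}
\tfrac12(X^b_\xi g)(w,w)+g(\partial_y(b\xi)w,w)=\langle Aw,\,dA(X^b_\xi,w)\rangle,\\
AR^b(\xi,\eta)=-dA(X^b_\xi,X^b_\eta),\qquad A(a-b)\xi=AX^a_\xi .
\end{gathered}\tag{8}$$
So the data in (3) define gauges with $M_k=1+Cm_k$.

The first condition in (3) gives $c_k:=\kappa_k\lambda_ke^{TM_k}\to0$, where $T=\epsilon/C$. Multiplying $g_k$ by a constant changes neither $M_k$ nor $c_k$. Choose this constant so that $\lambda_k=c_k+1/k$. Then $\kappa_k\le e^{-TM_k}$, so the one-gauge chains satisfy hypothesis (a). The same argument with $2\delta_k$ in place of $\kappa_k$ turns the second condition into hypothesis (b).

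**Remark.** Both (3) and Theorem A are tests on given approximations, and we compare them as such. Approximations built afterwards from the foliation may pass the old test. The gain is that the new test succeeds on approximations available in advance. For Euclidean errors of size $4^{-k}$, condition (3) needs $M_k=O(k)$ along a subsequence. Corollary 1 needs only $\sum1/M_k=\infty$, which is optimal by Theorem C(b).

## 3. Proof of Theorem B

We use the standard Young product ([T, Theorem 2.8.2]; see also [Y1, §2.1]). For $\frac12<\alpha<1$, the map $(f,h)\mapsto f\,\partial_lh$ extends to a local bilinear map from $C^\alpha_{\rm loc}\times C^\alpha_{\rm loc}$ to distributions on $\mathbb R^n$. The extension is independent of $\alpha$, and
$$|\langle f\,\partial_lh,\varphi\rangle|\le C_\varphi\|f\|_{C^\alpha(B_2)}\|h\|_{C^\alpha(B_2)},\qquad\varphi\in C_c^\infty(B_1).\tag{9}$$

Under (H), the map $x\mapsto a(x,\cdot)$ is continuous into $C^{\alpha'}_{\rm loc}$ for $\frac12<\alpha'<\alpha$. So the quadratic terms in (2) are continuous functions of $x$ with values in distributions in $y$. This defines $R^a$. Interpolation and (9) also give:

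> **(S)** If $a_j\to a$ locally uniformly, with a common constant in (H), then $R^{a_j}\to R^a$ in distributions.

The next lemma is a commutator estimate in the $y$ variables. Yao [Y1] uses such an estimate in all variables.

**Lemma 2.** Let $a$ be involutive and satisfy (H) and (O) on an open set $\Omega\supset Q$, for any modulus $\omega$. Put $\theta=2\alpha-1$. For $0<\varepsilon\le1$ with $3\varepsilon<\operatorname{dist}(Q,\partial\Omega)$, there is a smooth $b_\varepsilon$ on $Q$ with
$$|b_\varepsilon-a|+|R^{b_\varepsilon}|\le C_1\varepsilon^\theta,\qquad
|\langle\partial_y(b_\varepsilon\xi)w,w\rangle|\le C_0\frac{\omega(\varepsilon)}\varepsilon|w|^2 .$$
Here $C_1$ is independent of $\varepsilon$, and $C_0$ depends only on $n$.

*Proof.* Let $a^\varepsilon$ be the convolution of $a$ in $y$ with a standard even mollifier $\varphi_\varepsilon$. Then $|a^\varepsilon-a|\le C\varepsilon^\alpha\le C\varepsilon^\theta$.

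For a unit vector $w$, put $z^\perp=z-\langle z,w\rangle w$. Functions of $z^\perp$ integrate to zero against $\partial_w\varphi_\varepsilon$, so
$$\langle\partial_y(a^\varepsilon\xi)w,w\rangle=\int\big\langle(a(x,y-z)-a(x,y-z^\perp))\xi,\,w\big\rangle\,\partial_w\varphi_\varepsilon(z)\,dz .$$
By (O), the absolute value of this is at most $C_0\omega(\varepsilon)/\varepsilon$.

Let $f,h$ be entries of $a(x,\cdot)$, and fix $y$. Put $\tilde f(z)=\varepsilon^{-\alpha}(f(y+\varepsilon z)-f^\varepsilon(y))$, and define $\tilde h$ likewise. These functions are bounded in $C^\alpha(B_2)$. By rescaling and (9),
$$\big((f\partial_lh)^\varepsilon-f^\varepsilon\partial_lh^\varepsilon\big)(y)=\varepsilon^{2\alpha-1}\langle\tilde f\,\partial_l\tilde h,\varphi\rangle=O(\varepsilon^\theta).$$
The linear terms of (2) commute with convolution. Hence $R^{a^\varepsilon}=R^{a^\varepsilon}-(R^a)^\varepsilon$ is a continuous function of size $O(\varepsilon^\theta)$.

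Now mollify $a^\varepsilon$ in $x$ at a scale $\varepsilon'$. This preserves the derivative bound. Since $a^\varepsilon$ and $\partial_ya^\varepsilon$ are continuous, the bracket (2) of the result differs from the $x$-mollification of $R^{a^\varepsilon}$ by a term tending uniformly to $0$ as $\varepsilon'\to0$. A small enough $\varepsilon'$ gives $b_\varepsilon$. ∎

**Involutive implies foliates.** Take $\varepsilon_k=4^{-k/\theta}\varepsilon_0$ with $\varepsilon_0$ small, and set
$$b_k=b_{\varepsilon_k},\qquad |w|_k=\frac{|w|}{10C_1\varepsilon_k^\theta},\qquad M_k=\max\Big(1,\;C_0\frac{\omega(\varepsilon_k)}{\varepsilon_k}\Big).$$
This is a standard chain. Moreover,
$$\int_{\varepsilon_k}^{\varepsilon_{k-1}}\frac{ds}{\omega(s)}\le4^{1/\theta}\frac{\varepsilon_k}{\omega(\varepsilon_k)}.$$
So the Osgood condition gives $\sum1/M_k=\infty$, and Corollary 1 applies.

**Foliates implies integrable** by definition.

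**Integrable implies involutive.** Lifts are unique, by (O) and Osgood's lemma.

We first show that solutions exist on balls of locally uniform radius. Fix $(x_0,y_0)$, and let $u(x)$ be the endpoint of the lift of $[x_0,x]$ starting at $y_0$. This is defined on a ball of locally uniform radius. Through each point of one such lift, choose a solution on a small ball centred on the segment. By uniqueness of lifts, these solutions agree along the segment, and hence on the convex overlaps of the balls. They give a solution on a convex neighbourhood of $[x_0,x]$, which must equal $u$. So $u$ solves (1).

Now work near a fixed point, and let $r=c\varepsilon^{1-\alpha}$. By (H), a small constant $c$ ensures the following: *if two solutions on a ball of radius $r$ are within $\varepsilon$ at one point, their difference varies by less than $\varepsilon/4$ on that ball.*

Let $(x_j,y_j)$ run through a product of two cubic lattices, with covering radii $r/2$ and $\varepsilon/4$. Let $u_j$ be the solution through $(x_j,y_j)$. Take a smooth $\chi\ge0$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, and put
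$$\chi_j(x,y)=\chi(|x-x_j|/r)\,\chi(|y-u_j(x)|/\varepsilon).$$

Let $v$ be the solution through $(x,y)$. If $|x-x_j|\le r/2$ and $|y_j-v(x_j)|\le\varepsilon/4$, then $\chi_j(x,y)=1$. If $(x,y)\in\operatorname{supp}\chi_j$, then $|x-x_j|<r$ and $|y_j-v(x_j)|\le2\varepsilon$. Hence $\sum_j\chi_j\ge1$, and the supports have overlap bounded independently of $\varepsilon$.

Put $\psi_j=\chi_j/\sum_i\chi_i$ and $b=\sum_j\psi_jDu_j$. On $\operatorname{supp}\psi_j$ we have $|Du_j-a|\le C\varepsilon^\alpha$. Since $\sum\psi_j=1$, it follows that
$$|b-a|\le C\varepsilon^\alpha,\qquad|\partial_yb|\le C\varepsilon^{\alpha-1}.$$
These two bounds give (H) for $b$, uniformly in $\varepsilon$.

Next, $X^b_\xi(y-u_j)=(b-Du_j)\xi=O(\varepsilon^\alpha)$ on $\operatorname{supp}\psi_j$. Hence $X^b_\xi\psi_j=O(\varepsilon^{\alpha-1})$. The second derivatives of the $u_j$ cancel in (2), in the sense of distributions, and $\sum_jX^b_\xi\psi_j=0$. Therefore
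$$R^b(\xi,\eta)=\sum_j\Big[(X^b_\xi\psi_j)(Du_j-a)\eta-(X^b_\eta\psi_j)(Du_j-a)\xi\Big]=O(\varepsilon^{2\alpha-1}).$$
Letting $\varepsilon\to0$ and using (S) gives $R^a=0$. ∎

## 4. Proof of Theorem C

Here $m=2$ and $n=1$. We regard $a$ as a $y$-dependent $1$-form in $x$, so that $E=\ker(dy-a)$.

We will create holonomy around punctures, as in Nelson's example of noncommuting flows (see [BT]). A non-Osgood modulus lets us shrink the support of this holonomy to a point within finite distance. That makes the plane field continuous, and involutive, across the punctures.

Replace $\omega$ by its minimum with a modulus equal to $s\log^2(1/s)$ near $0$. It remains non-Osgood, and is now $O(s^\alpha)$ near $0$ for every $\alpha<1$. Then replace it by $\int\omega(st)\psi(t)\,dt$, where $\psi\in C_c^\infty(\frac12,1)$ is a probability density. This modulus lies between $\omega/2$ and $\omega$ and is smooth for $s>0$. Concavity gives $0\le\omega'(s)\le\omega(s)/s$. Put
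$$\|a\|_\omega=\|a\|_\infty+\sup_{p\ne p'}\frac{|a(p)-a(p')|}{\omega(|p-p'|)}.$$

Let $\mathcal P$ be the set of all $a$ on $\mathbb R^3$ such that:

- $a$ is $1$-periodic in $y$, and $\|a\|_\omega<\infty$;
- for some finite $\Sigma\subset\mathbb R^2$, the form $a$ is smooth and $R^a=0$ outside $\Sigma\times\mathbb R$.

Every $a\in\mathcal P$ is involutive on all of $\mathbb R^3$. Indeed, pairing $R^a$ with a test function of $y$ gives a distribution on $\mathbb R^2$ supported in $\Sigma$. It is the curl of a continuous form plus a continuous function. Cutting a test function off to discs of radius $t$ about $\Sigma$ shows that its value is $O(t)$, hence zero.

**Lemma 3.** For every open disc $D\subset\mathbb R^2$ there are $P\in\mathcal P$ of arbitrarily small norm, vanishing for $x$ outside a compact subset of $D$, such that $Du=P(x,u)$ has no solution defined on all of $D$.

*Proof.* **Step 1: one block.** Fix a disc $D'\subset D$ and two points $x_\pm\in D'$. Let $r(x)$ be the distance from $x$ to $\{x_+,x_-\}$.

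In complex notation, $\vartheta=\arg\frac{x-x_+}{x-x_-}$ is single-valued off the segment $[x_-,x_+]$. Take $\chi\in C_c^\infty(D')$ equal to $1$ near this segment. Then $\beta=d(\chi\vartheta)$ extends to a smooth closed form on $\mathbb R^2\setminus\{x_\pm\}$. It has period $2\pi$ around $x_+$, and
$$|\beta|\le C/r,\qquad|\nabla\beta|\le C/r^2.$$

Fix $0<\gamma<1$. Since $\omega$ is non-Osgood, we can define $S(r)$ by
$$r=\int_0^{S(r)}\frac{dt}{\gamma\,\omega(t)} .$$
Then $S'=\gamma\omega(S)$ and $0\le S''\le (S')^2/S$.

Fix a smooth concave function $\Psi$ with $\Psi(t)=t$ for $t\le\frac12$ and $\Psi(t)=1$ for $t\ge2$. For a large integer $N$ put
$$h=\frac1{4N},\qquad s(x)=h\,\Psi\big(S(r(x))/h\big),\qquad L=\gamma\,\frac{\omega(s)}s .$$
Take $N$ so large that $\gamma\omega(h)\le\frac12$ and that the set $\{S(r)\le2h\}$ consists of two disjoint closed discs in $D'$. Let $W$ be their complement in $D'$. Outside these two discs $s=h$, and inside them $S/2\le s\le S$.

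Away from $x_\pm$, the function $s$ is smooth and positive, and
$$1/r\le L,\qquad |ds|\le2sL\le1,\qquad|\nabla^2s|\le CsL^2.\tag{10}$$
The first bound holds because $r\ge\int_0^sdt/(\gamma\omega(t))\ge1/L$. On the two discs, the second follows from $|ds|\le S'\le2\gamma\omega(s)$. The third follows there from $|\nabla^2s|\le C\big((S')^2/h+S''+S'/r\big)$. Here and below, $C$ is independent of $\gamma$ and $N$.

Choose $Z,V\in C_c^\infty(-2,2)$ with $Z(\zeta)=\zeta$ for $|\zeta|\le\frac32$, with $V>0$ on $(-1,1)$, and with $V=0$ elsewhere. Define
$$P_0=Z(y/s)\,ds+s\,V(y/s)\,\beta\qquad\text{for }|y|\le2h.$$
Set $P_0=0$ over $x_\pm$. Since $P_0$ vanishes near $|y|=2h$, we may extend it with period $4h$ in $y$. It is smooth away from the lines over $x_\pm$, and vanishes for $x$ outside a compact subset of $D'$.

**Step 2: involutivity.** Where $|y|<\frac32s$, put $\zeta=y/s$. There
$$dy-P_0=s\,\big(d\zeta-V(\zeta)\beta\big),$$
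and $\beta$ is locally exact. Where $s<|y|\le2h$, we have $dy-P_0=dy-Z(y/s)\,ds$. In both regions, $dy-P_0$ is locally a multiple of a $1$-form pulled back from a plane. Its wedge product with its differential therefore vanishes. So $R^{P_0}=0$ away from the two lines.

**Step 3: the norm.** By (10),
$$|P_0|\le CsL=C\gamma\omega(s),\qquad|\nabla P_0|\le C(L+sL^2)\le CL.$$
Take two points at distance $d$. If $s\le2d$ at both, the values of $P_0$ differ by at most $C\gamma\omega(d)$. Otherwise $s\ge d$ on the segment joining them, because $s$ is $1$-Lipschitz. Then $L\le\gamma\omega(d)/d$ on that segment, and the same bound follows. Thus $\|P_0\|_\omega\le C\gamma$.

**Step 4: the obstruction.** We claim that a solution of $Du=P_0(x,u)$ on $W$ takes no value in $(-h,h)+4h\mathbb Z$. By periodicity, suppose that it takes a value in $(-h,h)$. On $W$, and for $|u|\le2h$, the equation reads
$$du=hV(u/h)\,\beta .$$
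The constants $\pm h$ solve this smooth equation, and $W$ is connected. So $|u|<h$ on all of $W$. If $\Phi$ is a primitive of $1/V$ on $(-1,1)$, then $\beta=d\,\Phi(u/h)$ on $W$. This contradicts the nonzero period of $\beta$.

Finally, take four discs $D_0,\dots,D_3$ with disjoint closures in $D$. Put a block in each, with the same $\gamma$ and $h$, and translate the $i$-th block by $ih$ in $y$. Let $P$ be their sum, so that $\|P\|_\omega\le C\gamma$.

A solution on $D$ would be constant on the connected set $D\setminus\bigcup\overline{D_i}$. By continuity and the claim, this constant would avoid $(ih-h,ih+h)+4h\mathbb Z$ for $i=0,1,2,3$. These four sets cover $\mathbb R$, a contradiction. ∎

**Proof of Theorem C(a).** Let $\mathcal X$ be the closure of $\mathcal P$ in the norm $\|\cdot\|_\omega$. It is a complete metric space containing $0$, and its elements are involutive by (S). For an open disc $B$, let $\mathcal O_B\subset\mathcal X$ consist of those $a$ for which (1) has no solution on $B$.

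*The set $\mathcal O_B$ is open.* Suppose $a_j\to a$ and each $a_j$ has a solution $u_j$ on $B$. The $u_j$ are uniformly Lipschitz. By periodicity we may add integers to make them uniformly bounded. A subsequence then converges to a solution for $a$.

*The set $\mathcal O_B$ is dense.* Let $a\in\mathcal P$, and choose a disc $D$ with centre $x_0$ and closure in $B\setminus\Sigma$. The classical Frobenius theorem gives a smooth function $H$ near $\overline D\times\mathbb R$ with
$$d_xH=a(x,H),\qquad H(x_0,z)=z.$$
It satisfies $H(x,z+1)=H(x,z)+1$ and $\partial_zH>0$. With $P$ from Lemma 3, define
$$a'(x,H(x,z))=a(x,H(x,z))+\partial_zH(x,z)\,P(x,z)$$
over $D$, and $a'=a$ elsewhere.

Over $D$, the diffeomorphism $(x,z)\mapsto(x,H(x,z))$ carries $\ker(dz-P)$ to $\ker(dy-a')$. By periodicity, its derivatives and those of its inverse are bounded. Hence $\|a'-a\|_\omega\le C_H\|P\|_\omega$, which is as small as we wish, and $a'\in\mathcal P\cap\mathcal O_B$.

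By Baire's theorem, some $a\in\mathcal X$ with $\|a\|_\omega\le1$ lies in $\mathcal O_B$ for every rational disc $B$. Any integral surface would contain a graph over such a disc. So $a$ has none. ∎

**Proof of Theorem C(b).** Put
$$\omega(s)=\inf_k\big(16^{-k}+M_ks\big),\qquad\varepsilon_k=16^{-k}/M_k.$$
Then $\omega$ is a modulus. Since $M_k$ is nondecreasing, $16^{-k}\le\omega(\varepsilon_k)\le2\cdot16^{-k}$. Therefore
$$\int_0^{\varepsilon_1}\frac{ds}{\omega(s)}\le\sum_k\frac{\varepsilon_k}{\omega(\varepsilon_{k+1})}\le16\sum_k\frac1{M_k}<\infty.$$
Apply part (a) to the modulus $\omega/(2C_0)$, and then Lemma 2 with $\alpha=\frac34$. The maps $b_k=b_{\varepsilon_k}$ satisfy $|b_k-a|+|R^{b_k}|\le C_14^{-k}$ and $|\partial_yb_k|\le M_k$. With $|w|_k=4^k|w|/(10C_1)$, they form the required standard chain. ∎

## 5. Proof of Theorem D

We use the approximations of [LTW, §4.1]. Put $\nu=G_1/\mu<1$, and write $v=v_E+v_F$ for the splitting of a vector. Fix a smooth bundle $E^0$ complementary to $F$, and let $E^k=Df^{-k}E^0$.

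On $E^0$, the length of a vector is comparable to that of its $E$-component. So for $v\in E^k$,
$$|Df^kv|\le C|Df^kv_E|\le CG_k|v|,\qquad|v_F|\le C\nu^k|v|.$$
In particular $E^k\to E$. Work in a box $Q$ where $E$ is the graph of $a$. For large $k$, the bundle $E^k$ is the graph of a $C^1$ map $b_k$.

Cover the manifold by finitely many local orthonormal frames $A_0$ of the annihilator of $E^0$, with $dA_0$ bounded. Put $A_k=(f^k)^*A_0$. These forms are $C^1$, they differ by isometries, and
$$|dA_k(v,v')|\le C\,|Df^kv|\,|Df^kv'|.$$
A vertical vector $w$ satisfies $|w_F|\ge c|w|$, so $|Df^kw_E|\le C\nu^k|Df^kw_F|$. Hence, for large $k$, the three quantities $|A_kw|$, $|Df^kw|$ and $|Df^kw_F|$ are uniformly comparable.

For a constant $K$, define $|w|_k=|A_kw|/(KG_k)$. By (8) we obtain gauges with
$$M_k=\max(1,CG_k),\qquad\delta_k\le C/K,\qquad\kappa_k\le CG_k/K.$$
Moreover, since $G_{k+l}\le G_kG_1^l$,
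$$\frac{|w|_k}{|w|_{k+l}}\le C\mu^{-l}\,\frac{G_{k+l}}{G_k}\le C\nu^l .$$
Choose $K$ and $l$ large. Then the gauges with large indices in any one residue class modulo $l$ form a standard chain. Since $\sum1/G_k=\infty$, the series $\sum1/M_k$ diverges along at least one class. Corollary 1 completes the proof. ∎
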